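\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\N}{\mathcal N_\kappa}
\newcommand{\nn}{\mathbf n}
\newcommand{\ee}{\mathfrak e}
\newcommand{\II}{\mathrm{II}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{\textbf{#1}}}

\title{Observability at the critical time for wave equations\\ with an inverse-square boundary potential}
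\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We decide whether boundary observability holds at the critical time itself for the wave equation with potential $\kappa(\kappa-1)\operatorname{dist}(x,\partial\Omega)^{-2}$, on every smooth bounded convex domain $\Omega\subset\R^n$. For each $\kappa<0$, the weighted Neumann trace on a time interval of length exactly $\operatorname{diam}\Omega$ controls the energy. On the unit ball, observability on $(-T,T)$ therefore holds if and only if $T\geq1$. This settles the case left open by Wei [arXiv:2610.39475].

More generally, for every nonzero $\kappa<\frac12$, the critical-time estimate holds in the Sobolev norm of order $\min\{1-\kappa,1-\frac23\kappa\}$. The classical wave equation, $\kappa=0$, is the only exception. There the estimate fails if and only if $n$ is even and the width function of $\Omega$ has zero Hessian at one of its maximum points.

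The proof writes a localized Radon transform of the solution, up to controlled errors, in two ways with supports in opposite half-lines. As a by-product, we show that on the ball, for $\kappa<0$, the critical-time observation is equivalent to the large-time observation exactly when $\frac n2-\kappa\notin\Z$.
\end{abstract}
\tableofcontents

\section{Introduction}

The purpose of this paper is to close the endpoint in the observability theorem of \cite{Wei}, and to do so without spherical symmetry.

Let $n\geq2$, and let $\Omega\subset\R^n$ be a bounded convex domain with $C^\infty$ boundary $\Sigma$, outer normal $\nn$ and diameter $D$. Strict convexity is not required. Put $y=\operatorname{dist}(x,\Sigma)$ and, for $\kappa<\frac12$,
\[
 \mu:=\tfrac12-\kappa,\qquad p:=1-\kappa,\qquad a:=\kappa(\kappa-1)=\mu^2-\tfrac14 .
\]
We consider
\begin{equation}\label{eq:wave}
 \partial_t^2u+Au=0,\qquad A=-\Delta+V,\qquad V=\frac a{y^2}+V_0 ,
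\end{equation}
where $V_0\geq0$ is a bounded function with compact support in $\Omega$. The case $V_0=0$ is the pure-potential model of \cite{ESV,JS,Wei}. The term $V_0$ allows one to smooth $V$ where $y$ is not differentiable. By the Hardy inequality on convex domains \cite{MMP},
\begin{equation}\label{eq:hardy}
 \|\nabla U\|^2\geq\tfrac14\|U/y\|^2,\qquad U\in H^1_0(\Omega),
\end{equation}
the Friedrichs realization of $A$ is positive, with form domain $H^1_0(\Omega)$ and compact resolvent. Solutions conserve the norms
\[
 \|u\|_s^2:=\|A^{s/2}u(0)\|^2+\|A^{(s-1)/2}\partial_tu(0)\|^2,\qquad s\in\R,
\]
and $\frac12\|u\|_1^2$ is the energy. The observation is the weighted Neumann trace
\[
 \N u=-\lim_{y\downarrow0}y^{2\kappa}\partial_y(y^{-\kappa}u),
\]
which is defined as a distribution for every solution; see Section~\ref{sec:windows}. With $I_T=(-T,T)$ and $\Gamma_T=I_T\times\Sigma$, we study the inequality
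\begin{equation}\label{eq:obs}
 \|u\|_s\leq C\|\N u\|_{L^2(\Gamma_T)} .
\end{equation}
We say that it \emph{holds} if one constant $C$ serves for all solutions with $\|u\|_s<\infty$ and $\N u|_{\Gamma_T}\in L^2(\Gamma_T)$.

For $s=1$, $-\frac12<\kappa<0$ and large $T$, inequality \eqref{eq:obs} was proved for boundary-admissible solutions by Enciso, Shao and Vergara \cite{ESV} on the ball ($n\neq2$), and by Jena and Shao \cite{JS} on domains with a uniformly convex foliation. Both works allow time-dependent lower-order terms. The threshold on the ball was then found by Wei.

\begin{theorem}[Wei {\cite[Theorem 1.2]{Wei}}]\label{thm:wei}
Let $\Omega$ be the unit ball, $V_0=0$, $\kappa<0$ and $s=1$. Then \eqref{eq:obs} holds for $T>1$ and fails for $T<1$.
\end{theorem}

The case $T=1$ is left open in \cite[Remark 1.5]{Wei}. It is the critical length in Beurling's theorem. It also lies outside the geometric control condition, since a ray along a diameter touches the boundary only at the times $\pm T$.

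Let $h(\theta)=\max_{x\in\overline\Omega}x\cdot\theta$ for $\theta\in\Sph:=\Sph^{n-1}$. The width $h(\theta)+h(-\theta)$ has maximum $D$, and it is smooth near its maximum points (Lemma~\ref{lem:geom}). We say that $\Omega$ has a \emph{degenerate diameter} if the Hessian of the width is the zero form at some maximum point. Balls and other bodies of constant width have one, whereas an ellipsoid that is not a ball has none. Set
\[
 s_\kappa:=\min\bigl\{1-\kappa,\ 1-\tfrac23\kappa\bigr\}.
\]
Note that $s_\kappa>1$ when $\kappa<0$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\kappa<\frac12$ and $0\leq s\leq s_\kappa$.
\begin{enumerate}
\item[(a)] Inequality \eqref{eq:obs} holds for $T=D/2$, unless
\begin{equation}\label{eq:exception}
 \kappa=0,\quad s=1,\quad n\text{ is even},\quad\text{and }\Omega\text{ has a degenerate diameter}.
\end{equation}
\item[(b)] In the case \eqref{eq:exception}, it fails for $T=D/2$ and holds for every $T>D/2$.
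\item[(c)] It fails for every $T<D/2$ if $V$ is smooth in $\Omega$ outside a finite set. The same is true if $V_0=0$, $\kappa>-\frac12$ and $s>\mu$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $\Omega$ be the unit ball, $V_0=0$ and $s=1$. For $\kappa<0$, inequality \eqref{eq:obs} holds if and only if $T\geq1$. For $\kappa=0$, it holds at $T=1$ if and only if $n$ is odd.
\end{corollary}

On the ball one can ask for more than a Sobolev norm. By \cite[Proposition A.3]{Wei}, the quantities $\|\N u\|^2_{L^2(\Gamma_T)}$ with $T>1$ are all equivalent to one weighted sum $Q[u]$ of the spectral coefficients, which is recalled in Appendix~\ref{app:ball}.

\begin{theorem}\label{thm:ball}
Let $\Omega$ be the unit ball, $V_0=0$ and $\kappa<0$. There is a constant $C$ such that $Q[u]\leq C\|\N u\|^2_{L^2(\Gamma_1)}$ for all solutions with $Q[u]<\infty$ if and only if $\frac n2-\kappa\notin\Z$.
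\end{theorem}

\begin{remark}
The mechanism is as follows. Suppose that $\N u$ is small on $\Gamma_T$. We follow a plane wave of direction $\theta$ forwards and backwards until it leaves $\Omega$. This shows that a localized Radon transform of $u$ is close to a function supported in $[T-h(\theta),\infty)$, and also to one supported in $(-\infty,h(-\theta)-T]$. For $2T\geq D$ these half-lines share at most one point. The relevant space is $H^{s+(n-1)/2}(\R)$, and in it the two conditions force smallness unless the order is a half-integer. For $\kappa<0$ the trace controls transversal waves up to the order $1-\kappa>s_\kappa$, so the half-integers can be avoided. For $\kappa=0$ and even $n$ they cannot, and the shape of $\Omega$ decides.
\end{remark}

\begin{remark}
On the ball, no order larger than $s_\kappa$ is possible for any $T$, as single modes show. For a fixed angular degree, Bessel asymptotics give boundary coefficients $O(\omega^{1-\kappa})$ at frequency $\omega$. For the first radial modes, the computation in \cite[Remark 3.7]{Wei}, which uses only $\kappa<\frac12$, gives $O(\omega^{1-2\kappa/3})$. Thus, outside \eqref{eq:exception}, no Sobolev regularity is lost at the critical time.

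We do not treat nonconvex domains or $\kappa=\frac12$. We also do not decide whether (c) remains true for the unsmoothed potential with $\kappa\leq-\frac12$ on domains other than balls. Parts (a) and (b) need no smoothness of $V$.
\end{remark}

\subsection{Related results}
For the classical wave equation, observability for $2T>D$ and its failure for $2T<D$ follow from the work of Bardos, Lebeau and Rauch \cite{BLR}; see also \cite{BG}, and \cite{GR} for the ball. Russell \cite{Rus} used Huygens' principle to control waves in odd dimensions. In odd dimensions, the trace identities of Finch, Patch and Rakesh \cite{FPR} recover a free wave with data in a ball from a time interval whose length is the diameter. Avdonin and Ivanov \cite{AI} showed that a circular membrane with rotationally symmetric data is approximately, but not exactly, controllable in the critical time. On the ball, our negative results are instances of the classical obstruction at the endpoint of Kadec's $\frac14$-theorem \cite{Young}. The order $1-\kappa$ goes back to the one-dimensional results of Gueye \cite{Gueye}. Related degenerate equations in higher dimensions are studied in \cite{dHKT}.

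Several of our tools are borrowed. The Radon transform is used as in the translation representation of Lax and Phillips \cite{LP}. The compactness--uniqueness scheme comes from \cite{BLR}, and the defect measures from \cite{Ger}. The multiplier $y^{2\kappa}\partial_y$ in Section~\ref{sec:boundary} is the one generated by the Carleman weight of \cite{ESV}. Section~\ref{sec:unique} adapts Robbiano's Gaussian transform \cite{Rob} to the singular boundary and then applies Tataru's theorem \cite{Tat}.

\paragraph{Organization of the paper.}
Section~\ref{sec:collar} describes the equation near $\Sigma$ and defines the weak trace. Section~\ref{sec:reduction} reduces the positive statements of Theorem~\ref{thm:main} to three propositions, which are proved in Sections~\ref{sec:interior}--\ref{sec:unique}. Appendix~\ref{app:obstruction} proves the negative statements. Appendix~\ref{app:ball} proves Theorem~\ref{thm:ball}; this is the only proof that uses results of \cite{Wei}.

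\paragraph{Notation.}
We put $\alpha=\frac{n-1}2$ and $\jp\omega=(1+\omega^2)^{1/2}$. An unlabelled $\|\cdot\|$ is an $L^2$ norm. The norm and inner product of $L^2(\Sigma)$ are $|\cdot|_\Sigma$ and $(\cdot,\cdot)_\Sigma$. Near $\Sigma$, a prime means $\partial_y$. We fix an even function $\zeta\in C_c^\infty(-2,2)$ that equals $1$ on $[-1,1]$ and is nonincreasing on $[0,\infty)$. Complex powers take their principal values.

\section{Reduction to the boundary collar}\label{sec:collar}

Fix $\delta\in(0,1)$ so small that $x=z-y\nn(z)$, $z\in\Sigma$, defines coordinates on $\{y<2\delta\}$ and that $V_0=0$ there. Write $\mathrm dx=J\dd y\dd z$, so that $J=1$ at $y=0$. To a function $U$ on $\Omega$ we associate
\begin{equation}\label{eq:wvW}
 w=J^{1/2}U,\qquad v=y^{-p}w,\qquad W=\eta w,\quad\text{where }\eta=\zeta(4y/\delta).
\end{equation}
Let $S\geq0$ be the shape operator of $\Sigma$. Then
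\[
 J^{1/2}AJ^{-1/2}=-\partial_y^2+\frac a{y^2}+\Lambda(y),\qquad
 (\Lambda f,f)_\Sigma=\int_\Sigma\bigl(|(I-yS)^{-1}\nabla f|^2+b_0|f|^2\bigr)\dd z,
\]
where $b_0(y,z)$ is smooth and real. Since $\partial_y(I-yS)^{-2}\geq2S$,
\begin{equation}\label{eq:convex}
 \Lambda\geq-C,\qquad(\Lambda'f,f)_\Sigma\geq2\,\II(f)-C|f|_\Sigma^2,\qquad
 \II(f):=\int_\Sigma S\nabla f\cdot\nabla\bar f\dd z\geq0 .
\end{equation}
We also note that $w''-ay^{-2}w=y^p(v''+2py^{-1}v')$.

\subsection{Boundary asymptotics}
Let $D(A^\infty)=\bigcap_ND(A^N)$.

\begin{lemma}\label{lem:reg}
If $U\in D(A^\infty)$, then $v\in C^\infty([0,\delta]\times\Sigma)$, $v'(0)=0$ and $\N U=-2\mu v(0)$. Each $C^k$ norm of $v$ is at most $C\|A^NU\|$ for some $N=N(k)$.
\end{lemma}

\begin{proof}
The form of $A$ is bounded and coercive on $H^1_0(\Omega)$, and $a/y^2$ does not depend on $z$. Tangential difference quotients therefore apply as they do for the Dirichlet Laplacian. The first step gives
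\begin{equation}\label{eq:tang}
 \|\Lambda w\|_{L^2((0,\delta)\times\Sigma)}\leq C\|AU\|.
\end{equation}
Induction, carried out for all $U\in D(A^\infty)$ at once, gives $w\in H^1((0,\delta);H^k(\Sigma))$ with $w(0)=0$, for every $k$. Thus $w=O(y^{1/2})$ in each $H^k(\Sigma)$.

Let $w_A,v_A$ be associated with $AU$. Then $-w''+ay^{-2}w=F:=w_A-\Lambda w$, so
\[
 w=c_1y^p+c_2y^\kappa+\frac1{2\mu}\Bigl(y^\kappa\int_0^yr^pF\dd r+y^p\int_y^\delta r^\kappa F\dd r\Bigr).
\]
Here $c_2=0$, because $\kappa<\frac12$. Suppose that $w=O(y^\beta)$ in each $H^k(\Sigma)$, for all $U$. Then $F=O(y^\beta)$, and the formula gives $w=O(y^{\min\{\beta+1,p\}})$. After finitely many steps, $v$ is bounded. Now $(y^{2p}v')'=y^{2p}(\Lambda v-v_A)$. Since $2p>1$ and $v$ is bounded, the constant of integration vanishes, and
\begin{equation}\label{eq:volterra}
 v'(y)=y\int_0^1\sigma^{2p}(\Lambda v-v_A)(\sigma y)\dd\sigma .
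\end{equation}
Smoothness follows by induction, and the bounds follow from the closed graph theorem.
\end{proof}

\begin{lemma}\label{lem:weight}
For $0\leq\sigma<\mu+1$ there are $C$ and $N$ such that
\[
 \|y^{-\sigma}U\|\leq C\lambda^\sigma\|(1+\lambda^{-2}A)^NU\|,\qquad U\in D(A^\infty),\quad\lambda\geq1 .
\]
\end{lemma}

\begin{proof}
Let $0\leq\beta<\mu$. By Lemma~\ref{lem:reg}, $y^{-\beta}U\in H^1_0(\Omega)$, and integration by parts produces no boundary term. With \eqref{eq:hardy} this gives
\[
 \re(AU,y^{-2\beta}U)\geq\|\nabla(y^{-\beta}U)\|^2+(a-\beta^2)\|y^{-\beta-1}U\|^2\geq(\mu^2-\beta^2)\|y^{-\beta-1}U\|^2 .
\]
The left side is at most $\|y^{-\beta}AU\|\,\|y^{-\beta}U\|$. So the assertion for $\sigma=\beta$ implies the assertion for $\sigma=\beta+1$, and by H\"older's inequality for all smaller $\sigma\geq0$. We start from $\sigma=0$.
\end{proof}

\subsection{Spectral representation and the weak trace}\label{sec:windows}
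Let $(\Phi_k)$ be an orthonormal eigenbasis, $A\Phi_k=\omega_k^2\Phi_k$. A solution has the form $u=\sum_{k,\pm}a_k^\pm e^{\pm i\omega_kt}\Phi_k$, and $\|u\|_s^2=2\sum\omega_k^{2s}|a_k^\pm|^2$. For $\phi\in C_c^\infty(\R)$ and $\omega\in\R$, put
\[
 u_{\phi,\omega}:=\int\phi(t)e^{i\omega t}u(t)\dd t,\qquad
 \ee(\omega)^2:=\sum_{k,\pm}\jp{|\omega|-\omega_k}^{-2p-4}|a_k^\pm|^2 .
\]
Then
\begin{equation}\label{eq:window-eq}
 (\omega^2-A)u_{\phi,\omega}=2i\omega\,u_{\phi',\omega}+u_{\phi'',\omega},
\end{equation}
and Peetre's inequality gives
\begin{equation}\label{eq:envelope}
 \int\jp\omega^{2\sigma}\ee(\omega)^2\dd\omega\leq C\|u\|_\sigma^2,\qquad|\sigma|\leq p+1 .
\end{equation}
The Fourier transform of $\phi$ decays rapidly. Hence, for each $N$ there is $N'$ such that, for $\phi$ supported in a fixed interval,
\begin{equation}\label{eq:window}
 \|(1+\jp\omega^{-2}A)^Nu_{\phi,\omega}\|\leq C\|\phi\|_{C^{N'}}\,\ee(\omega).
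\end{equation}
In particular $u_{\phi,\omega}\in D(A^\infty)$. We define $\N u$ as the $C^\infty(\Sigma)$-valued distribution $\phi\mapsto\N u_{\phi,0}$. It depends continuously on $u$ in every norm $\|\cdot\|_\sigma$ and is the classical trace for finite spectral sums. So it is the weak trace used in \cite{Wei}.

For a given $s$ we write $\tilde u=A^{(s-1)/2}u$, so that $\|\tilde u\|_1=\|u\|_s$. We have
\[
 |\omega_k^{s-1}-\jp\omega^{s-1}|\leq C\jp\omega^{s-2}\jp{|\omega|-\omega_k}^{|s-2|+1},
\]
and therefore
\begin{equation}\label{eq:level}
 \bigl\|(1+\jp\omega^{-2}A)\bigl(\tilde u_{\phi,\omega}-\jp\omega^{s-1}u_{\phi,\omega}\bigr)\bigr\|\leq C\|\phi\|_{C^{N'}}\jp\omega^{s-2}\ee(\omega).
\end{equation}

\section{Reduction to uniqueness and compactness}\label{sec:reduction}

Throughout Sections~\ref{sec:reduction}--\ref{sec:unique} we assume $2T\geq D$. We call a sequence of solutions \emph{unobserved at order $s$} if
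\[
 \sup_j\|u_j\|_s<\infty,\qquad\|u_j\|_\sigma\to0\ \text{ for all }\sigma<s,\qquad\|\N u_j\|_{L^2(\Gamma_T)}\to0 .
\]

\begin{proposition}[Uniqueness]\label{prop:unique}
If $\|u\|_0<\infty$ and $\N u=0$ on $\Gamma_T$, then $u=0$.
\end{proposition}

\begin{proposition}[Interior compactness]\label{prop:interior}
Let $(u_j)$ be unobserved at order $s$. Assume one of the following:
\begin{enumerate}
\item[(i)] $0\leq s<p$;
\item[(ii)] $s=p$ and $\frac n2-\kappa\notin\Z$;
\item[(iii)] $\kappa=0$, $s=1$, $n$ is even, and either $2T>D$ or $\Omega$ has no degenerate diameter.
\end{enumerate}
Then
\begin{equation}\label{eq:interior}
 \nabla_{t,x}\tilde u_j\to0\quad\text{in }L^2(I_T\times O)\text{ for every }O\Subset\Omega .
\end{equation}
\end{proposition}

\begin{proposition}[No concentration at the boundary]\label{prop:boundary}
Let $0\leq s\leq s_\kappa$. If $(u_j)$ is unobserved at order $s$ and satisfies \eqref{eq:interior}, then $\|u_j\|_s\to0$.
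\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{\textbf{Positive statements.}} Suppose that \eqref{eq:obs} fails. Then there are solutions with $\|u_j\|_s=1$ and $\N u_j\to0$ in $L^2(\Gamma_T)$. Every weak limit point has zero trace on $\Gamma_T$, so it vanishes by Proposition~\ref{prop:unique}. Since $A$ has compact resolvent, $(u_j)$ is unobserved at order $s$.

If $s<p$, case (i) of Proposition~\ref{prop:interior} applies. Otherwise $s=s_\kappa=p$, and so $0\leq\kappa<\frac12$. In this range, $\frac n2-\kappa\in\Z$ only if $\kappa=0$ and $n$ is even. Hence (ii) or (iii) applies, unless $2T=D$ and \eqref{eq:exception} holds. Proposition~\ref{prop:boundary} now gives $\|u_j\|_s\to0$, a contradiction.

\step{Negative statements.} These are Propositions~\ref{prop:degenerate} and~\ref{prop:short}.
\end{proof}

\section{Proof of interior compactness}\label{sec:interior}

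\subsection{Preliminaries}

\paragraph{Oscillatory integrals.}
We use amplitudes $B(t,x,\theta,\omega)$ that vanish for $t$ outside a fixed bounded interval. Put $\kappa_-=\min\{\kappa,0\}$.
\begin{itemize}
\item An \emph{interior amplitude} is a finite sum of terms $q(x)B_1$. Here $q\in L^\infty$, and $B_1$ is supported in a fixed compact subset of $\Omega$, with all $(t,x,\theta)$-derivatives bounded uniformly in $\omega$.
\item A \emph{collar amplitude} is supported in $\{y\leq\delta,\ |\nn(z)\cdot\theta|\geq c_0\}$ for some $c_0>0$. It and all its $(t,z,\theta)$-derivatives are $O(y^{-1}+|\omega|^{\kappa_-}y^{\kappa_--1})$ for $|\omega|\geq1$.
\end{itemize}

\begin{lemma}\label{lem:osc}
The $L^2(\Sph)$ norm of $\iint e^{i\omega(t-x\cdot\theta)}Bu\dd x\dd t$ is at most $C\jp\omega^{-\alpha}\ee(\omega)$ for an interior amplitude. It is at most $C|\omega|^{3/4-\alpha}\ee(\omega)$ for a collar amplitude and $|\omega|\geq1$.
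\end{lemma}

\begin{proof}
Let $x$ range over a hypersurface. The mixed Hessian of $x\cdot\theta$ is nondegenerate where $\theta$ is transversal to it. By H\"ormander's theorem \cite{Hor}, the operator with kernel $e^{-i\omega x\cdot\theta}b(x,\theta)$ then has $L^2$ norm at most $C\|b\|_{C^N}\jp\omega^{-\alpha}$, for $b$ supported in a fixed compact set of transversal pairs.

Expand $B$ in a Fourier series in $t$:
\[
 B=\sum_l\phi_l(t)B_l,\qquad\phi_l=\phi(t)e^{ilt/L},
\]
with a fixed cutoff $\phi$ and a fixed large $L$. The $B_l$ decay rapidly in $l$, while $\|\phi_l\|_{C^{N'}}$ grows polynomially. It therefore suffices to estimate $\int e^{-i\omega x\cdot\theta}B_lU\dd x$ with $U=u_{\phi_l,\omega}$.

For an interior amplitude, we localize in $\theta$ and slice $\Omega$ by transversal hyperplanes. This gives the bound $C\jp\omega^{-\alpha}\|U\|$. For a collar amplitude, we slice by the level sets of $y$ and obtain $C|\omega|^{-\alpha}$ times
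\[
 \int_0^\delta\bigl(y^{-1}+|\omega|^{\kappa_-}y^{\kappa_--1}\bigr)|U(y)|_\Sigma\dd y\leq C\|y^{-3/4}U\|+C|\omega|^{\kappa_-}\|y^{\kappa_--3/4}U\| .
\]
Since $\frac34-\kappa_-<\mu+1$, Lemma~\ref{lem:weight} and \eqref{eq:window} finish the proof.
\end{proof}

\paragraph{The boundary profile.}
For real $\rho\neq0$, put
\[
 H(\rho)=\frac1{\Gamma(p)}\int_0^\infty e^{-\tau}\tau^{p-1}\Bigl(1+\frac{i\tau}{2\rho}\Bigr)^{p-1}\dd\tau .
\]
By Hankel's formula \cite[\S6.12]{Watson}, $e^{i\rho}H(\rho)$ is a constant multiple of $\sqrt\rho\,H^{(1)}_\mu(\rho)$ for $\rho>0$. Also $H(-\rho)=\overline{H(\rho)}$. Hence
\begin{equation}\label{eq:H}
 H''+2iH'-a\rho^{-2}H=0 .
\end{equation}
The integral shows that, for every $k\geq0$,
\begin{equation}\label{eq:Hbounds}
 |(\rho\partial_\rho)^k(H-1)|\leq C_k|\rho|^{-1}\quad(|\rho|\geq1),\qquad
 |(\rho\partial_\rho)^kH|\leq C_k|\rho|^\kappa\quad(|\rho|\leq1).
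\end{equation}
With $\gamma_0=\Gamma(2\mu)/\Gamma(p)$, it also gives
\begin{equation}\label{eq:Hzero}
 (-2i\rho)^{-\kappa}H\to\gamma_0,\qquad(-2i\rho)^{-\kappa}\rho H'\to\kappa\gamma_0\qquad(\rho\to0).
\end{equation}

\paragraph{Functions supported in opposite half-lines.}
We use the norm
\begin{equation}\label{eq:slob}
 \|f\|_{H^{1/2}}^2=\|f\|^2+\iint\frac{|f(r)-f(r_1)|^2}{|r-r_1|^2}\dd r\dd r_1 .
\end{equation}

\begin{lemma}\label{lem:halfline}
Let $0\leq m\leq m'$. Suppose that $m'\notin\frac12+\Z$ and that $(m,m']$ contains no point of $\frac12+\Z$. Let $f_\pm\in H^m(\R)$ be supported in $\{\pm r\geq0\}$, with $f:=f_+-f_-\in H^{m'}(\R)$. Then $\|f_+\|_{H^{m'}}\leq C\|f\|_{H^{m'}}$.
\end{lemma}

\begin{proof}
Let $k$ be an integer with $0\leq k<m'-\frac12$. Then $k\leq m-\frac12$, so $f_+^{(k)}\in H^{1/2}(\R)$. This function vanishes for $r<0$, so \eqref{eq:slob} gives $\int_0^1|f^{(k)}|^2\dd r/r<\infty$. Since $f^{(k)}$ is continuous, $f^{(k)}(0)=0$. Thus the restriction of $f$ to $(0,\infty)$ belongs to $H_0^{m'}(0,\infty)$. Extension by zero is bounded on this space because $m'\notin\frac12+\Z$; see \cite[Chapter 1, Theorems 11.4 and 11.5]{LM}.
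\end{proof}

\paragraph{The ends of a diameter.}

\begin{lemma}\label{lem:geom}
Let $h(\theta_0)+h(-\theta_0)=D$. For $\theta$ near $\pm\theta_0$, the Gauss map has a smooth inverse $z(\theta)$, and $z(\theta_0)-z(-\theta_0)=D\theta_0$. For these $\theta$, the function $h(\theta)=z(\theta)\cdot\theta$ is smooth, the gradient on $\Sph$ of $h(\theta)-x\cdot\theta$ is the projection of $z(\theta)-x$ onto $\theta^\perp$, and
\begin{equation}\label{eq:quadratic}
 h(\theta)-z\cdot\theta\geq c|z-z(\theta)|^2,\qquad z\in\Sigma .
\end{equation}
\end{lemma}

\begin{proof}
If $\nn(z_\pm)=\pm\theta_0$, then $(z_+-z_-)\cdot\theta_0=D$, so $z_+-z_-=D\theta_0$. In particular, the points $z_\pm$ are unique. Since $\Omega\subset B(z_\mp,D)$, we have $S\geq1/D$ at $z_\pm$. So the Gauss map is a local diffeomorphism there. The gradient formula follows from $\theta\cdot\mathrm dz(\theta)=0$. Inequality \eqref{eq:quadratic} follows from $S>0$ near $z(\theta)$, and from compactness elsewhere.
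\end{proof}

\subsection{Splitting the localized Radon transform}

Fix $t_0\in I_T$ and $\chi\in C_c^\infty(\Omega)$. Choose $0<\delta_1\leq\delta$ with $y\geq2\delta_1$ on $\supp\chi$. Let $\psi(t)$ be smooth, equal to $0$ for $t\leq t_0-\delta_1/2$ and to $1$ for $t\geq t_0+\delta_1/2$. Put
\[
 b=\chi\bigl(x-(t-t_0)\theta\bigr),\qquad Z=b\,e^{i\omega(t-x\cdot\theta)},\qquad\mathsf c=\nn(z)\cdot\theta .
\]
Let $x=z-y\nn$ with $y\leq\delta_1$, and suppose that $x_0=x-(t-t_0)\theta\in\supp\chi$. Convexity gives $(z-x_0)\cdot\nn\geq2\delta_1$. Hence $(t-t_0)\mathsf c\geq\delta_1$, while $|t-t_0|\leq D$. So
\begin{equation}\label{eq:transversal}
 |t-t_0|\geq\delta_1\quad\text{and}\quad\mathsf c\,\sgn(t-t_0)\geq\delta_1/D\qquad\text{on }\supp b\cap\{y\leq\delta_1\}.
\end{equation}

For functions of $(r,\theta)\in\R\times\Sph$, we write $\widehat K(\omega,\theta)=\int e^{i\omega r}K(r,\theta)\dd r$ and
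\[
 X^\sigma:=L^2\bigl(\Sph;H^{\sigma+\alpha}(\R)\bigr).
\]
Define the localized Radon transform $K=K[u]$ by
\[
 \widehat K(\omega,\theta)=\iint\psi'(t)\,Z\,u\dd x\dd t .
\]
Lemma~\ref{lem:osc} and \eqref{eq:envelope} give $\|K\|_{X^\sigma}\leq C\|u\|_\sigma$ for $|\sigma|\leq p+1$. Conversely, $K$ controls the local energy.

\begin{lemma}\label{lem:local}
For $0\leq s\leq p$, we have $\|\chi\nabla_{t,x}\tilde u(t_0)\|\leq C\bigl(\|K\|_{X^s}+\|u\|_{s-1}\bigr)$.
\end{lemma}

\begin{proof}
By \eqref{eq:level} and the proof of Lemma~\ref{lem:osc}, $\|K[\tilde u]\|_{X^1}\leq C(\|K\|_{X^s}+\|u\|_{s-1})$.

We work in $Y=L^2(|\omega|^{n-1}\dd\omega\dd\theta)$. If $B(x,\theta)$ is smooth with compact support, the map $U\mapsto\int e^{-i\omega x\cdot\theta}BU\dd x$ is bounded from $L^2$ to $Y$. To see this, expand $B$ in a Fourier series in $x$ and use Plancherel's theorem. For $|t-t_0|\leq\delta_1/2$, put $\mathcal I(t)=\int(Z\,\partial_t\tilde u-\tilde u\,\partial_tZ)\dd x$. Then
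\[
 \partial_t\mathcal I=-\int\tilde u\,e^{i\omega(t-x\cdot\theta)}(\partial_t^2-\Delta+V)b\dd x .
\]
Consequently, up to errors of size $C\|\tilde u\|_0=C\|u\|_{s-1}$ in $Y$, the four expressions
\[
 -2i\omega\widehat{K[\tilde u]},\qquad\int\psi'\mathcal I\dd t,\qquad\mathcal I(t_0),\qquad
 e^{i\omega t_0}\int e^{-i\omega x\cdot\theta}\chi\,(\partial_t\tilde u-i\omega\tilde u)(t_0)\dd x
\]
coincide. Adding the contributions of $(\omega,\theta)$ and $(-\omega,-\theta)$, we find that the squared norm of the last one is a positive multiple of $\|\chi\partial_t\tilde u(t_0)\|^2+\|\nabla(\chi\tilde u(t_0))\|^2$.
\end{proof}

For a distribution $g$ on $\R\times\Sigma$, define $G_\pm[g]$ by
\[
 \widehat{G_\pm[g]}(\omega,\theta)=\int_{\pm(t-t_0)>0}\int_\Sigma|\mathsf c|^\kappa\,b\,e^{i\omega(t-z\cdot\theta)}g\dd z\dd t .
\]
By \eqref{eq:transversal}, the test function here is smooth with compact support. Thus $G_\pm[g](\cdot,\theta)$ is the push-forward of a compactly supported distribution under $(t,z)\mapsto r=t-z\cdot\theta$. Set
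\[
 r_+(\theta)=T-h(\theta),\qquad r_-(\theta)=h(-\theta)-T,\qquad d(\theta)=r_+(\theta)-r_-(\theta)\geq2T-D\geq0 .
\]

\begin{proposition}[Splitting]\label{prop:split}
Let $\|u\|_0<\infty$ and $\N u|_{\Gamma_T}\in L^2$. Let $g_{\rm in}$ be the extension by zero of $\N u|_{\Gamma_T}$, and let $g_{\rm out}=\N u-g_{\rm in}$. Define $K_\pm$ by
\[
 \widehat{K_\pm}=-2^{-p}\gamma_0\,(1\mp i\omega)^{-p}\,\widehat{G_\pm[g_{\rm out}]} .
\]
Then $K_+$ is supported in $\{r\geq r_+(\theta)\}$ and $K_-$ in $\{r\leq r_-(\theta)\}$. Moreover,
\begin{equation}\label{eq:split}
 \|K-K_\pm\|_{X^\sigma}\leq C\bigl(\|\N u\|_{L^2(\Gamma_T)}+\|u\|_{\sigma-1/4}\bigr),\qquad0\leq\sigma\leq p .
\end{equation}
\end{proposition}

\begin{proof}
\emph{\textbf{Step 1: Supports.}} The distribution $g_{\rm out}$ is supported in $\{|t|\geq T\}$. So $G_\pm[g_{\rm out}]$ has the stated support. The multiplier $(1\mp i\omega)^{-p}$ is convolution with $\Gamma(p)^{-1}|r|^{p-1}e^{-|r|}\mathbf 1_{\pm r>0}$, which preserves this support.

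\step{Step 2: Distorted plane waves.} Let $|\omega|\geq1$, $\rho=\omega\mathsf cy$, $\psi_+=\psi$ and $\psi_-=1-\psi$. Put
\[
 Z_\pm=\psi_\pm Z\,\bigl[1+\zeta(2y/\delta_1)(H(\rho)-1)\bigr].
\]
Conjugation by $e^{i\omega(t-x\cdot\theta)}$ turns $\partial_t^2-\Delta+V$ into
\[
 2i\omega(\partial_t+\theta\cdot\nabla)+\partial_t^2-\Delta+V,
\]
and $(\partial_t+\theta\cdot\nabla)b=0$. In the collar, $\theta\cdot\nabla y=-\mathsf c$ and $\nabla\mathsf c\cdot\nabla y=0$, and
\[
 \nabla\rho=\omega\mathsf c\nabla y+\rho\frac{\nabla\mathsf c}{\mathsf c},\qquad
 \Delta\rho=\rho\Bigl(\frac{\Delta y}y+\frac{\Delta\mathsf c}{\mathsf c}\Bigr).
\]
Apply the conjugated operator to $bH(\rho)$. The leading terms add up to
\[
 -b\,\omega^2\mathsf c^2\bigl(H''+2iH'-a\rho^{-2}H\bigr),
\]
which vanishes by \eqref{eq:H}. The other terms are smooth, $\omega$-independent multiples of
\[
 H,\qquad\rho H',\qquad\rho^2H'',\qquad y^{-1}\rho H',\qquad\omega\rho H' .
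\]
Derivatives in $(z,\theta)$ act on functions of $\rho$ as smooth multiples of $\rho\partial_\rho$, and $|\omega|\leq C|\rho|/y$. By \eqref{eq:Hbounds}, all five terms are collar amplitudes. In the region $\delta_1/2\leq y\leq\delta_1$, the function $H(\rho)-1$ and all its derivatives are $O(|\omega|^{-1})$. Finally, by \eqref{eq:transversal}, the bracket in $Z_\pm$ equals $1$ on the support of $\psi'b$. Altogether,
\begin{equation}\label{eq:residual}
 (\partial_t^2-\Delta+V)Z_\pm=\pm2i\omega\psi'Z+e^{i\omega(t-x\cdot\theta)}B_\pm,
\end{equation}
where $B_\pm$ is the sum of an interior amplitude and a collar amplitude.

\step{Step 3: Green's formula.} Let $u$ be a finite spectral sum. Multiply \eqref{eq:residual} by $u$, integrate over $\R\times\{y>\eps\}$, and let $\eps\to0$. By Lemma~\ref{lem:reg} and \eqref{eq:Hzero}, the boundary integrand $u\,\partial_yZ_\pm-Z_\pm\partial_yu$ tends to
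\[
 (\kappa-p)\,v|_{y=0}\,\gamma_0(-2i\omega\mathsf c)^\kappa\psi_\pm Z=\gamma_0(\mp2i\omega)^\kappa|\mathsf c|^\kappa\psi_\pm Z\,\N u .
\]
Lemma~\ref{lem:osc} therefore gives
\[
 \bigl\|\pm2i\omega\widehat K-\gamma_0(\mp2i\omega)^\kappa\widehat{G_\pm[\N u]}\bigr\|_{L^2(\Sph)}\leq C|\omega|^{3/4-\alpha}\ee(\omega).
\]
Divide by $\pm2i\omega$ and multiply by $(\mp i\omega)^p(1\mp i\omega)^{-p}=1+O(|\omega|^{-1})$. The result is
\begin{equation}\label{eq:green}
 \bigl\|\widehat K+2^{-p}\gamma_0(1\mp i\omega)^{-p}\widehat{G_\pm[\N u]}\bigr\|_{L^2(\Sph)}\leq C\jp\omega^{-1/4-\alpha}\ee(\omega).
\end{equation}
For $|\omega|\leq1$, each term on the left is $O(\ee(\omega))$, by a Fourier expansion in $t$, Lemma~\ref{lem:reg} and \eqref{eq:window}. For fixed $\omega$, both sides depend continuously on $u$. So \eqref{eq:green} holds for all $\omega$ and all solutions.

\step{Step 4: The observed part.} The expansion in the proof of Lemma~\ref{lem:osc}, and H\"ormander's theorem on $\Sigma$, give
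\[
 \bigl\|\widehat{G_\pm[g_{\rm in}]}(\omega)\bigr\|_{L^2(\Sph)}\leq C\jp\omega^{-\alpha}\sum_l\jp l^{-2}\Bigl|\int\phi_le^{i\omega t}g_{\rm in}\dd t\Bigr|_\Sigma .
\]
Hence $\|G_\pm[g_{\rm in}]\|_{X^0}\leq C\|g_{\rm in}\|$. The multiplier $(1\mp i\omega)^{-p}$ maps $X^0$ to $X^p$. Together with \eqref{eq:green} and \eqref{eq:envelope}, this proves \eqref{eq:split}.
\end{proof}

By Lemma~\ref{lem:local} and dominated convergence in $t_0$, Proposition~\ref{prop:interior} follows once we show that $\|K[u_j]\|_{X^s}\to0$. By \eqref{eq:split}, we have $K_\pm\in X^s$, and it suffices to show that $\|K_+\|_{X^s}\to0$. We omit the index $j$.

\subsection{Cases (i) and (ii)}
In case (i), choose $\sigma\in(s,\min\{p,s+\frac14\})$ such that $(s+\alpha,\sigma+\alpha]$ contains no point of $\frac12+\Z$. In case (ii), take $\sigma=s$; then $\sigma+\alpha=\frac n2-\kappa+\frac12\notin\frac12+\Z$. In both cases \eqref{eq:split} gives $\|K_+-K_-\|_{X^\sigma}\to0$. Since $r_-\leq r_+$, Lemma~\ref{lem:halfline} applies for almost every $\theta$, after a translation by $r_+(\theta)$. Hence $\|K_+\|_{X^\sigma}\to0$.

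\subsection{Case (iii)}
Now $p=1$ and $X^1=L^2(\Sph;H^{k+1/2}(\R))$ with $k=n/2$. Put
\[
 f_\pm(r,\theta)=\bigl[(1+\partial_r)\partial_r^{k-1}K_\pm\bigr](r+r_+(\theta),\theta),\qquad f=f_+-f_- .
\]
Then $f_+=f\mathbf 1_{r>0}$, and $f=0$ for $-d(\theta)<r<0$. By \eqref{eq:split},
\[
 \eps_j:=\int_\Sph\|f\|_{H^{1/2}}^2\dd\theta\to0,\qquad\|K_+\|_{X^0}\to0 .
\]
We must show that $f_+\to0$ in $L^2(\Sph;H^{1/2})$. In view of \eqref{eq:slob}, it is enough to prove that
\begin{equation}\label{eq:hardyterm}
 \int_\Sph\int_0^1|f|^2\frac{\dd r}r\dd\theta\to0 .
\end{equation}

\step{Step 1: Use of the gap.} Let $F(\lambda,\theta)=\lambda\int_0^\infty e^{-\lambda r}f(r,\theta)\dd r$. Jensen's inequality and the bound $r^{-2}e^{-r_1/r}\leq C|r-r_1|^{-2}$ give
\begin{equation}\label{eq:jensen}
 \int_0^\infty|f(r)-F(1/r)|^2\frac{\dd r}r\leq C\|f\|_{H^{1/2}}^2 .
\end{equation}
Let $M\geq1$. For $0<r\leq Md$ we have $\int_{-d}^0|r-r_1|^{-2}\dd r_1\geq(2Mr)^{-1}$. Hence $\int_0^{Md}|f|^2\dd r/r\leq2M\|f\|^2_{H^{1/2}}$, and so
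\begin{equation}\label{eq:outside}
 \iint_{\lambda d(\theta)\geq1/M}|F|^2\frac{\dd\lambda}\lambda\dd\theta\leq CM\eps_j .
\end{equation}
If $2T>D$, then $Md\geq1$ for a fixed large $M$, and \eqref{eq:hardyterm} follows. Assume from now on that $2T=D$.

\step{Step 2: Angular regularity.} At each zero of $d$, the Hessian of $d$ is nonnegative and not zero. Cover the zero set by finitely many open coordinate cubes $\mathcal Q$ on which Lemma~\ref{lem:geom} applies and $\partial_1^2d\geq c>0$. By the definition of $K_+$,
\[
 F(\lambda,\theta)=-\tfrac12\lambda^{n/2}\int_T^{T+D}\!\!\int_\Sigma b\,e^{-\lambda(t-T)}e^{-\lambda(h(\theta)-z\cdot\theta)}\,\N u\dd z\dd t .
\]
Here $\N u=\partial_\nn u$ is bounded in $L^2((T,T+D)\times\Sigma)$, by the hidden regularity theorem \eqref{eq:LLT} below. For $\lambda\geq1$ and $\theta\in\mathcal Q$, Lemma~\ref{lem:geom} gives
\[
 \bigl|\nabla_\theta\bigl(b\,e^{-\lambda(h(\theta)-z\cdot\theta)}\bigr)\bigr|\leq C\lambda^{1/2}e^{-c\lambda|z-z(\theta)|^2}.
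\]
By Schur's test,
\[
 \|\nabla_\theta F(\lambda)\|_{L^2(\mathcal Q)}\leq C\lambda\int_T^{T+D}e^{-\lambda(t-T)}|\N u(t)|_\Sigma\dd t .
\]
The Laplace transform is bounded on $L^2(0,\infty)$. Therefore, uniformly in $j$,
\begin{equation}\label{eq:angular}
 \int_1^\infty\!\!\int_{\mathcal Q}\lambda^{-1}|\nabla_\theta F|^2\dd\theta\frac{\dd\lambda}\lambda\leq C .
\end{equation}

\step{Step 3: Poincar\'e's inequality.} For large $M$ and $\lambda\geq1$, the set $\{\lambda d<1/M\}$ lies in the union of the cubes. It meets each line of $\mathcal Q$ in the first coordinate direction in an interval $I$ with $|I|\leq C(M\lambda)^{-1/2}$. For large $M$, there is an adjacent interval $I_1$ of the same length on this line in $\mathcal Q$. On $I_1$ we have $\lambda d\geq1/M$, and
\[
 \int_I|F|^2\leq2\int_{I_1}|F|^2+2|I|^2\int_{I\cup I_1}|\partial_1F|^2 .
\]
Integrate in the remaining variables and use \eqref{eq:outside} and \eqref{eq:angular}. This gives
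\[
 \int_\Sph\int_1^\infty|F|^2\frac{\dd\lambda}\lambda\dd\theta\leq CM\eps_j+\frac CM .
\]
Let $j\to\infty$ and then $M\to\infty$. With \eqref{eq:jensen}, this proves \eqref{eq:hardyterm}, and hence Proposition~\ref{prop:interior}.\qed

\section{Proof of non-concentration at the boundary}\label{sec:boundary}

Let $\widetilde W_j$ be associated with $\tilde u_j$ by \eqref{eq:wvW}, and let $P=\partial_t^2-\partial_y^2+ay^{-2}+\Lambda(y)$. In this section, $\phi\in C_c^\infty(I_T)$ is real.

\begin{lemma}\label{lem:normal}
Let $(u_j)$ be unobserved at some order $s$ and satisfy \eqref{eq:interior}. Then $P\widetilde W_j$, $\phi\widetilde W_j'$ and $\phi\widetilde W_j/y$ tend to $0$ in $L^2(I_T\times(0,\delta)\times\Sigma)$.
\end{lemma}

\begin{proof}
The first assertion holds because $P\widetilde W_j=-2\eta'\tilde w_j'-\eta''\tilde w_j$. For $W$ associated with a finite spectral sum, integration by parts gives
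\begin{multline*}
 2\iint\phi^2\Bigl(|W'|_\Sigma^2+\frac a{y^2}|W|_\Sigma^2\Bigr)\dd y\dd t
 =\iint\phi^2y\,(\Lambda'W,W)_\Sigma\dd y\dd t\\
 +\re\iint\bigl(\phi^2PW+\partial_t(\phi^2)\,\partial_tW,\ 2yW'+W\bigr)_\Sigma\dd y\dd t .
\end{multline*}
The boundary terms are $O(y^{2p-1})$ and vanish. Every term is continuous in the energy norm, so the identity holds for $\widetilde W_j$. Bounded energy and \eqref{eq:interior} imply that $y\nabla_{t,y,z}\widetilde W_j\to0$ in $L^2$, and $\widetilde W_j\to0$ in $L^2$ as well. So the right side tends to $0$. Since $a>-\frac14$, Hardy's inequality completes the proof.
\end{proof}

The next lemma bounds the tangential derivatives in the directions in which $\Sigma$ is curved. Write $U_l=u_{\phi^{(l)},\omega}$, and let $w_l,v_l,W_l$ be associated with $U_l$ by \eqref{eq:wvW}.

\begin{lemma}\label{lem:curv}
There are $N$ and $C$, and for each $\eps>0$ a constant $C_\eps$, such that for $|\omega|\geq C_\eps$,
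\begin{equation}\label{eq:curv}
 \int_0^\delta\II(W_0)\dd y\leq C_\eps|\omega|^{2-2s_\kappa}\sum_{l\leq N}|\N U_l|_\Sigma^2+\eps\,\omega^2\ee(\omega)^2+C|\omega|\,\ee(\omega)\|W_0'\| .
\end{equation}
\end{lemma}

\begin{proof}
We drop the subscript $\Sigma$; all integrals are over $0<y<\delta$. Put
\[
 L=\partial_y^2+2py^{-1}\partial_y+\omega^2-\Lambda .
\]
By \eqref{eq:window-eq}, $Lv_l=2i\omega v_{l+1}+v_{l+2}$, and
\begin{equation}\label{eq:W0}
 W_0''-ay^{-2}W_0+(\omega^2-\Lambda)W_0=F:=\eta(2i\omega w_1+w_2)+2\eta'w_0'+\eta''w_0 .
\end{equation}
Lemma~\ref{lem:weight} and \eqref{eq:window} give $\|F\|\leq C|\omega|\ee$ and $\|y^{-\mu}F\|\leq C|\omega|^{\mu+1}\ee$.

Let $v$ and a real function $m(y)$ be smooth on $[0,\delta]$, with $v'(0)=0$ and $m'(0)=0$, and let one of them vanish near $\delta$. Put $q=\frac12m''-pm'/y$. Integration by parts gives
\begin{multline}\label{eq:multiplier}
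 \int\Bigl[\Bigl(\frac{4pm}y-2m'\Bigr)|v'|^2+q'|v|^2+m(\Lambda'v,v)\Bigr]\\
 =m(0)\bigl((\omega^2-\Lambda(0))v(0),v(0)\bigr)-q(0)|v(0)|^2+\re\int(Lv,2mv'+m'v).
\end{multline}

\step{Case 1: $\kappa<0$.} Pair \eqref{eq:W0} with $2W_0'$. Since $p>1$, there are no boundary terms, and
\begin{equation}\label{eq:force}
 \int(\Lambda'W_0,W_0)=2a\int y^{-3}|W_0|^2+2\re\int(F,W_0').
\end{equation}
We estimate the first integral on the right. Let $y_1=M|\omega|^{-2/3}$, where $|\omega|$ is large depending on $M$. The constants $C$ below do not depend on $M$. Put
\[
 R_l=\int y\,\zeta(y/y_1)|v_l'|^2+\int_{y_1/2}^{2y_1}y^{-1}|v_l|^2 .
\]
By the Cauchy--Schwarz inequality, $|v_l(y)|^2\leq C(1+\log(y_1/y))R_l$ for $y\leq y_1$. Hence
\begin{equation}\label{eq:moments}
 \int_0^{2y_1}y^{\beta-1}|v_l|^2\leq C_\beta\,y_1^\beta R_l,\qquad\beta>0 .
\end{equation}
Apply \eqref{eq:multiplier} to $v_l$ with $m=y^2\zeta(y/y_1)$. The coefficient of $|v_l'|^2$ is at least $4|\kappa|y\,\zeta(y/y_1)$. Also, $q=1-2p$ on $[0,y_1]$, and $|q'|\leq C/y_1$. By \eqref{eq:convex} and \eqref{eq:moments},
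\[
 R_l\leq C|\N U_l|^2+Cy_1^{-1-2p}\|w_l\|^2+Cy_1^3R_l+Cy_1^2\bigl(|\omega|R_{l+1}^{1/2}+R_{l+2}^{1/2}\bigr)R_l^{1/2}.
\]
Since $\omega^2y_1^4=M^4|\omega|^{-2/3}$, we obtain for large $|\omega|$
\[
 R_l\leq C|\N U_l|^2+C_l\,y_1^{-1-2p}\ee^2+|\omega|^{-1/2}(R_{l+1}+R_{l+2}).
\]
By Lemma~\ref{lem:reg} and \eqref{eq:window}, $R_l\leq C_l|\omega|^{N_0}\ee^2$ with an integer $N_0$ independent of $l$. Iterating $2N_0$ times gives
\[
 R_0\leq C\sum_{l\leq N}|\N U_l|^2+Cy_1^{-1-2p}\ee^2,\qquad N=4N_0 .
\]
Now \eqref{eq:moments} with $\beta=2|\kappa|$ yields
\[
 \int y^{-3}|W_0|^2\leq Cy_1^{2|\kappa|}R_0+Cy_1^{-3}\ee^2\leq CM^{2|\kappa|}|\omega|^{4\kappa/3}\sum_{l\leq N}|\N U_l|^2+CM^{-3}\omega^2\ee^2 .
\]
Here $\frac43\kappa=2-2s_\kappa$. Choose $M$ large, and use \eqref{eq:force} and \eqref{eq:convex}.

\step{Case 2: $0\leq\kappa<\frac12$.} Now $\frac12<p\leq1$. Put $y_1=|\omega|^{-1}$ and $Y=y_1^2+y^2$. Apply \eqref{eq:multiplier} with
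\[
 v=y^{-p}W_0,\qquad Lv=y^{-p}F,\qquad m=M_0y_1^{2p}+Y^p,
\]
where $M_0$ is a constant to be chosen. A computation gives
\begin{gather*}
 \frac{4pm}y-2m'\geq\frac{4pM_0y_1^{2p}}y,\qquad q=-pY^{p-1}+2p(1-p)y_1^2Y^{p-2},\\
 q'=2p(1-p)\,y\,Y^{p-3}\bigl(y^2-(3-2p)y_1^2\bigr).
\end{gather*}
So $q'\geq0$ for $y\geq2y_1$, and $|q'|\leq Cy_1^{2p-3}$ for $y\leq2y_1$. Let $R=y_1^{2p}\int y^{-1}|v'|^2$. For $y\leq2y_1$ we have $|v(y)|^2\leq2|v(0)|^2+Cy_1^{2-2p}R$. Therefore
\[
 \int q'|v|^2\geq-C|\omega|^{2\kappa}|v(0)|^2-C_1R,
\]
with $C_1$ independent of $M_0$. Fix $M_0$ with $4pM_0\geq C_1+1$.

The two boundary terms in \eqref{eq:multiplier} are at most $C|\omega|^{2\kappa}|v(0)|^2$. We have
\[
 y^{2p}\leq m\leq y^{2p}+Cy_1^{2p},\qquad|m'|\leq2y^{2p-1}.
\]
By \eqref{eq:convex} and Lemma~\ref{lem:weight}, $\int m(\Lambda'v,v)\geq2\int\II(W_0)-C\ee^2$. By Hardy's inequality, the source term in \eqref{eq:multiplier} is at most
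\[
 C\|F\|\,\|W_0'\|+Cy_1^{2p}\int y^{-p}|F||v'|\leq C|\omega|\,\ee\|W_0'\|+R+Cy_1^{2p}\|y^{-\mu}F\|^2 .
\]
The last term is at most $C|\omega|\ee^2$, and the terms $R$ are absorbed by the choice of $M_0$. Since $2\kappa=2-2s_\kappa$, inequality \eqref{eq:curv} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:boundary}]
\emph{\textbf{Step 1: The curvature term vanishes.}} Multiply \eqref{eq:curv} by $\jp\omega^{2s-2}$ and integrate over $|\omega|\geq C_\eps$. For $|\omega|\leq C_\eps$, use \eqref{eq:window}. Since $s\leq s_\kappa$, Plancherel's theorem, \eqref{eq:envelope} and \eqref{eq:level} give
\begin{multline*}
 \iint\phi^2\,\II(\widetilde W_j)\dd y\dd t\leq C_\eps\bigl(\|\N u_j\|_{L^2(\Gamma_T)}^2+\|u_j\|_{s-1}^2\bigr)+C\eps\|u_j\|_s^2\\
 +C\|u_j\|_s\bigl(\|\phi\widetilde W_j'\|+\|u_j\|_{s-1}\bigr).
\end{multline*}
By Lemma~\ref{lem:normal}, and because $\eps$ is arbitrary,
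\begin{equation}\label{eq:flat}
 \iint\phi^2\,\II(\widetilde W_j)\dd y\dd t\to0 .
\end{equation}

\step{Step 2: A tangential defect measure.} The sequence $\widetilde W_j$ is bounded in $L^2_y(H^1(\Gamma_T))$ and tends to $0$ in $L^2$. We pass to an arbitrary subsequence. After a further extraction, there is a nonnegative Radon measure $\mathfrak m$ on the cosphere bundle of $\Gamma_T$ such that
\[
 \int_0^\delta\bigl(B\widetilde W_j(y),\widetilde W_j(y)\bigr)_{L^2(\Gamma_T)}\dd y\to\int\sigma_2(B)\dd\mathfrak m
\]
for every classical pseudodifferential operator $B$ of order $2$ with compactly supported kernel. This is the construction of \cite{Ger}, with G\aa rding's inequality integrated in $y$. By \eqref{eq:interior}, a smooth family $B(y)$ has the same limit as $B(0)$.

Let $(\tau,\xi)$ be dual to $(t,z)$. Pair $P\widetilde W_j$ with $B\widetilde W_j$, where $B$ has order $0$. Lemma~\ref{lem:normal} shows that $\mathfrak m$ is carried by $\{\tau^2=|\xi|^2\}$. We normalize $|\tau|=1$.

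Now let $B$ have order $1$. It commutes with $-\partial_y^2+ay^{-2}$, so
\[
 \int\bigl([\partial_t^2+\Lambda(y),B]W,W\bigr)\dd y=\int\bigl[(BW,PW)-(PW,B^*W)\bigr]\dd y .
\]
This holds for finite spectral sums, and by continuity for $W=\widetilde W_j$. In the limit,
\[
 \int\{|\xi|^2-\tau^2,\sigma_1(B)\}\dd\mathfrak m=0 .
\]
Hence $\supp\mathfrak m$ is a union of lifts of unit-speed geodesics $\gamma\colon I_T\to\Sigma$.

\step{Step 3: Conclusion.} By \eqref{eq:flat}, $S\dot\gamma\cdot\dot\gamma=0$ along each such geodesic. Its acceleration in $\R^n$ is $-(S\dot\gamma\cdot\dot\gamma)\nn=0$. So its closure is a straight segment in $\Sigma$ of length $2T\geq D$. This is impossible, because a segment that realizes the diameter is normal to $\Sigma$ at its ends. Thus $\mathfrak m=0$, which means that $\phi\nabla_{t,z}\widetilde W_j\to0$. Together with Lemma~\ref{lem:normal} and \eqref{eq:interior}, this gives $\phi\nabla_{t,x}\tilde u_j\to0$ in $L^2(I_T\times\Omega)$. By conservation of energy, $\|u_j\|_s=\|\tilde u_j\|_1\to0$.
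\end{proof}

\section{Proof of uniqueness}\label{sec:unique}

The usual reduction of uniqueness to eigenfunctions needs spare observation time, and none is available here. We prove a local result instead. Let $r$ be an auxiliary real variable, and put
\[
 \mathcal P=\partial_r^2+\partial_y^2-ay^{-2}-\Lambda(y),\qquad y_0=\min\{\delta,\tfrac1{16}\}.
\]

\begin{lemma}\label{lem:carleman}
Fix $N>0$ with $4N^2\geq6+4|a|$, and put $\Psi=\lambda(4y^2-y-r^2)-N\log y$. For large $\lambda$,
\[
 \lambda^3\|e^\Psi f\|^2\leq\|e^\Psi\mathcal Pf\|^2
\]
for every smooth $f(r,y,z)$ that is supported in $\{|r|\leq\frac14,\ y\leq y_0\}$ and vanishes to infinite order at $y=0$.
\end{lemma}

\begin{proof}
In this proof, $\nabla$ and $\Delta$ refer to $(r,y)$. Put $g=e^\Psi f$. Then $e^\Psi\mathcal Pf=\mathcal Sg+\mathcal Bg$, where $\mathcal S=\mathcal P+|\nabla\Psi|^2$ is symmetric and $\mathcal B=-2\nabla\Psi\cdot\nabla-\Delta\Psi$ is antisymmetric. Integration by parts gives
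\begin{multline*}
 2\re(\mathcal Sg,\mathcal Bg)=\iint\Bigl[4\Psi_{rr}|g_r|_\Sigma^2+4\Psi_{yy}|g_y|_\Sigma^2-2\Psi_y(\Lambda'g,g)_\Sigma\\
 +\bigl(4\Psi_{rr}\Psi_r^2+4\Psi_{yy}\Psi_y^2-6Ny^{-4}+4a\Psi_yy^{-3}\bigr)|g|_\Sigma^2\Bigr]\dd r\dd y .
\end{multline*}
On the support of $g$,
\[
 -\Psi_y\geq\tfrac\lambda2+\tfrac Ny,\qquad|\Psi_r|\leq|\Psi_y|,\qquad\Psi_{rr}=-2\lambda,\qquad\Psi_{yy}=8\lambda+Ny^{-2}.
\]
By the choice of $N$, the term $4Ny^{-2}\Psi_y^2$ dominates $6Ny^{-4}+4|a\Psi_y|y^{-3}$. With \eqref{eq:convex}, we obtain for large $\lambda$
\[
 2\re(\mathcal Sg,\mathcal Bg)\geq23\lambda\|\Psi_yg\|^2-8\lambda\|g_r\|^2 .
\]
Pairing $\mathcal Sg$ with $g$ and using Hardy's inequality gives
\[
 \|g_r\|^2\leq\|\mathcal Sg\|\,\|g\|+2\|\Psi_yg\|^2+C\|g\|^2 .
\]
Therefore $\|\mathcal Sg+\mathcal Bg\|^2\geq7\lambda\|\Psi_yg\|^2-C\lambda^2\|g\|^2\geq\lambda^3\|g\|^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
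Suppose first that $u\in C^\infty(\R;D(A^\infty))$ and that $\N u=0$ on $\Gamma_{T_1}$, for some $T_1>0$. Use \eqref{eq:volterra} with $v_A=-\partial_t^2v$. By induction, $w$ vanishes to infinite order at $y=0$ for $|t|<T_1$.

Fix $t_*\in I_{T_1}$ and $\phi\in C_c^\infty(I_{T_1})$ equal to $1$ near $t_*$. For $t_1$ near $t_*$, put
\[
 f_\lambda=\Bigl(\frac\lambda{2\pi}\Bigr)^{1/2}\int e^{-\lambda(t-t_1-ir)^2/2}\phi(t)w(t)\dd t .
\]
Then $\mathcal Pf_\lambda$ is the same transform of $-2\phi'\partial_tw-\phi''w$. So $y^{-N}\mathcal Pf_\lambda=O(e^{\lambda r^2/2-c\lambda})$, while $y^{-N}f_\lambda$ and $y^{-N}\nabla_{r,y}f_\lambda$ are $O(\lambda^2e^{\lambda r^2/2})$.

Apply Lemma~\ref{lem:carleman} to $f=\zeta(8r)\zeta(2y/y_0)f_\lambda$. On its support,
\[
 y^Ne^{\Psi+\lambda r^2/2}\leq e^{-\lambda(y+r^2)/2}.
\]
So all the terms of $e^\Psi\mathcal Pf$, including those from the cutoffs, are exponentially small. Hence $f_\lambda\to0$ in $L^2$ on a small fixed set $\{|r|<c_1,\ y<c_1\}$, uniformly for $t_1$ near $t_*$. Since $f_\lambda$ is holomorphic in $t_1+ir$, the mean value property gives the same conclusion at $r=0$. But there $f_\lambda\to w(t_1)$. Thus $u$ vanishes in a neighbourhood of $\Gamma_{T_1}$.

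We now use Tataru's theorem \cite{Tat} in the following form; see also \cite{LL}. Let $O$ be a domain, let $V\in L^\infty(O)$ be independent of $t$, and let $u\in H^1_{\rm loc}$ solve $(\partial_t^2-\Delta+V)u=0$. If $u=0$ on $I_{T_2}\times O_1$ for an open set $O_1\subset O$, then $u=0$ where $|t|+\operatorname{dist}_O(x,O_1)<T_2$. Applying this in relatively compact subdomains of $\Omega$, we find that $u=0$ on $\{|t|+y<T_1\}$.

For a general $u$, we apply the above to its mollifications in time. It follows that $u=0$ on $\{|t|+y<T\}$. So the data of $u$, which lie in $L^2\times H^{-1}$, are supported in $\{y\geq D/2\}$. This set is empty unless $\Omega$ is a ball, and then it is a single point. For $n\geq2$, no nonzero element of $H^{-1}$ is supported at a point. Hence $u=0$.
\end{proof}

\appendix

\section{The obstructions}\label{app:obstruction}

\subsection{Degenerate diameters}
We use the following theorem of Lasiecka, Lions and Triggiani \cite[Theorem 2.1]{LLT}. If $(\partial_t^2-\Delta)U=f$ in $I_T\times\Omega$, with compatible initial and boundary values, then
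\begin{equation}\label{eq:LLT}
 \|\partial_\nn U\|_{L^2(\Gamma_T)}\leq C_T\bigl(\|U\|_{H^1(\Gamma_T)}+\|U(0)\|_{H^1}+\|\partial_tU(0)\|+\|f\|_{L^1(I_T;L^2)}\bigr).
\end{equation}
Let $\mathsf H$ denote the Hilbert transform on $\R$.

\begin{lemma}\label{lem:hilbert}
For each $\eps>0$ there is $\beta\in C_c^\infty(\R\setminus\{0\})$ with $\|\beta\|=1$ such that $B(r)=\int e^{i\xi r}\beta(\xi)\dd\xi$ satisfies
\[
 \|B\|_{L^2(-\infty,0)}+\|\mathsf HB\|_{L^2(0,\infty)}\leq\eps .
\]
\end{lemma}

\begin{proof}
The function $B_L=r^{-1/2}\mathbf 1_{(1,L)}$ has squared norm $\log L$. For $r>0$,
\[
 \mathrm{p.v.}\!\int_0^\infty\frac{r_1^{-1/2}}{r-r_1}\dd r_1=0 .
\]
So $g=\mathsf H(r^{-1/2}\mathbf 1_{(0,1)})$ is bounded as $r\downarrow0$. It has a logarithmic singularity at $1$ and is $O(1/r)$ at infinity. Hence $g\in L^2(0,\infty)$, and $\mathsf HB_L=L^{-1/2}g(\cdot/L)-g$ is bounded in $L^2(0,\infty)$. Normalize $B_L$, take $L$ large, and approximate in $L^2$.
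\end{proof}

\begin{proposition}\label{prop:degenerate}
In the case \eqref{eq:exception}, inequality \eqref{eq:obs} fails for $T=D/2$.
\end{proposition}

\begin{proof}
Choose $\theta_0$ with $d(\theta)=O(|\theta-\theta_0|^3)$, and put $z_\pm=z(\pm\theta_0)$. Let $\lambda\to\infty$ and $\ell=\lambda^{-2/5}$, so that $\lambda\ell^2=\lambda^{1/5}$ and $\lambda\ell^3=\lambda^{-1/5}$. With $\beta$ from Lemma~\ref{lem:hilbert}, define a free wave on $\R^{1+n}$ by
\[
 u^0=\lambda^{\frac n2-1}\ell^{-\alpha}\int_\Sph\int_\R e^{i\lambda\xi\varphi}\,\frac{|\xi|^\alpha}{i\xi}\,\beta(\xi)\,\zeta\Bigl(\frac{|\theta-\theta_0|}\ell\Bigr)\dd\xi\dd\theta,\qquad
 \varphi=t-T+h(\theta)-x\cdot\theta .
\]
By Plancherel's theorem, its energy tends to a positive constant that depends only on $n$ and $\zeta$. Its data are $O(\lambda^{-1})$ in $L^2\times H^{-1}$.

At $t=0$, Lemma~\ref{lem:geom} gives $\varphi^2+|\nabla_\theta\varphi|^2=|z(\theta)-T\theta-x|^2$. We integrate by parts in $(\xi,\theta)$. Outside any fixed neighbourhood of the midpoint $x_*$ of $z_-$ and $z_+$, the data and their derivatives are then $O(\lambda^{-N}\jp x^{-N})$ for all $N$. Let $u$ solve \eqref{eq:wave} with these data multiplied by a cutoff in $C_c^\infty(\Omega)$ that equals $1$ near $x_*$. Then $\|u\|_1\geq c>0$ for large $\lambda$, with $c$ independent of $\eps$, and $\|u\|_0\to0$. Applying \eqref{eq:LLT} to $u^0-u$ gives
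\begin{equation}\label{eq:compare}
 \|\partial_\nn u\|_{L^2(\Gamma_T)}\leq C\bigl(\|\nabla_{t,x}u^0\|_{L^2(\Gamma_T)}+\|u^0\|_{L^2(\Gamma_T)}\bigr)+o(1).
\end{equation}

If $z\in\Sigma$ is at distance at least $C\ell$ from both $z_\pm$, with $C$ large, then $|\nabla_\theta\varphi|\geq\ell$. Each integration by parts in $\theta$ gains a factor $(\lambda\ell^2)^{-1}$, so these points contribute $o(1)$.

Let $|z-z_+|\leq C\ell$. By \eqref{eq:quadratic}, the function $\theta\mapsto\varphi$ has a nondegenerate minimum at $\nn(z)$, with value $t-T$. For $|z-z_-|\leq C\ell$, write
\[
 \varphi=t+T-\bigl(h(-\theta)+z\cdot\theta\bigr)-d(\theta).
\]
The factor $e^{-i\lambda\xi d(\theta)}$ tends to $1$, with all derivatives in the variable $(\theta-\theta_0)/\ell$, so we put it into the amplitude. The remaining phase has a nondegenerate maximum at $-\nn(z)$, with value $t+T$.

Stationary phase in the rescaled variable, with large parameter $\lambda\ell^2$, gives for $|z-z_\pm|\leq C\ell$
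\[
 \nabla_{t,x}u^0(t,z)=\lambda^{1/2}\ell^{-\alpha}\int e^{i\lambda\xi(t\mp T)}\Bigl(C_\pm(z)e^{\pm i\frac\pi4(n-1)\sgn\xi}+o(1)\Bigr)\beta(\xi)\dd\xi .
\]
The vectors $C_\pm(z)$ are uniformly bounded and independent of $\xi$ and $\beta$. The error is independent of $t$ and uniform in $(z,\xi)$. The function $u^0$ itself is smaller by a factor $\lambda$.

Since $n$ is even, the ratio of the two phase factors is $\pm i\sgn\xi$, the symbol of $\pm\mathsf H$. Replace $\beta$ by $e^{-i\frac\pi4(n-1)\sgn\xi}\beta$ in the definition of $u^0$. The profiles near $z_+$ and $z_-$ then become $B(\lambda(t-T))$ and $\pm(\mathsf HB)(\lambda(t+T))$. The two patches have area $O(\ell^{2\alpha})$. So \eqref{eq:compare} and Lemma~\ref{lem:hilbert} give
\[
 \limsup_{\lambda\to\infty}\|\partial_\nn u\|_{L^2(\Gamma_T)}\leq C\eps .
\]
Since $\eps$ is arbitrary, \eqref{eq:obs} fails.
\end{proof}

\subsection{Times below the critical time}

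\begin{proposition}\label{prop:short}
Part (c) of Theorem~\ref{thm:main} holds.
\end{proposition}

\begin{proof}
Since $2T<D$, there is a segment $\{x_0+t\theta:|t|\leq T\}$ in $\Omega$. Let $b_0=\chi(x-t\theta)$, where $\chi\neq0$ is smooth and supported close to $x_0$.

Suppose that $V$ is smooth outside a finite set. We may assume that the segment avoids this set. For $l\geq1$, solve
\[
 2i(\partial_t+\theta\cdot\nabla)b_l=-(\partial_t^2-\Delta+V)b_{l-1},\qquad b_l|_{t=0}=0 .
\]
Put $u^N=e^{i\lambda(t-x\cdot\theta)}\sum_{l\leq N}\lambda^{-l}b_l$, and let $u$ solve \eqref{eq:wave} with the same data. For $|t|\leq T$, the function $u^N$ is supported in a compact subset of $\Omega$ near which $V$ is smooth. Duhamel's formula gives $\|A^k(u-u^N)(t)\|=O(\lambda^{2k-N})$. For large $N$, Lemma~\ref{lem:reg} shows that $\N u\to0$ in $L^2(\Gamma_T)$ as $\lambda\to\infty$. On the other hand, $\|u\|_s\geq c\|\chi\|$.

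Now let $V_0=0$ and $\mu<1$. Pair the equation $-w''+ay^{-2}w=w_A-\Lambda w$ with $y^\kappa\zeta(\lambda y)$ and use \eqref{eq:tang}. For large $\lambda$, this gives
\[
 |\N U|_\Sigma\leq C\bigl(\lambda^{\mu-1}\|AU\|+\lambda^{\mu+1}\|U\|\bigr).
\]
The same pairing extends $\N$ continuously to $D(A)$ and shows that it vanishes on functions with compact support. Take $N=0$ above. Since $V$ is locally Lipschitz, $(\partial_t^2+A)u^0$ is $O(\lambda)$ in $H^1_0$ and $O(\lambda^{-1})$ in $H^{-1}$. Hence $\|A(u-u^0)\|=O(\lambda)$ and $\|u-u^0\|=O(\lambda^{-1})$, so that $\|\N u\|_{L^2(\Gamma_T)}=O(\lambda^\mu)$. Finally, $\|u(0)\|=\|\chi\|$ and $\|A^{-1/2}u(0)\|=O(\lambda^{-1})$. Interpolation gives $\|u\|_s\geq c\lambda^s$, and \eqref{eq:obs} fails for $s>\mu$.
\end{proof}

\section{The full observation norm on the ball}\label{app:ball}

Let $\Omega$ be the unit ball, $V_0=0$ and $\kappa<0$. A normalized spherical harmonic $Y$ of degree $\ell$ defines a channel with parameter $\nu=\ell+\frac{n-2}2$. Its squared frequencies $\omega_{\nu,k}^2$ are the eigenvalues of the Friedrichs operator
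\[
 -\partial_r^2+\frac{\nu^2-\frac14}{r^2}+\frac{\mu^2-\frac14}{(1-r)^2}\qquad\text{on }(0,1).
\]
The corresponding normalized eigenfunctions of $A$ have traces $\gamma_{\nu,k}Y$. By definition,
\[
 Q[u]=\sum|\gamma_{\nu,k}|^2\bigl(|a^+|^2+|a^-|^2\bigr),
\]
where the sum runs over all modes. We use the following facts from \cite{Wei}.
\begin{enumerate}
\item[(W1)] The signed frequencies $\pm\omega_{\nu,k}$ of a channel are separated, uniformly in $\nu$ \cite[Proposition 3.5]{Wei}. So the squared $L^2$ norm of $\N u$ over any time interval of length $2$ is at most $CQ[u]$.
\item[(W2)] Uniformly for $\nu\geq\frac12$,
\[
 \#\{k:\omega_{\nu,k}\leq\omega\}=\frac1\pi\int_0^\omega\Bigl(1-\frac{\nu^2-\frac14}{\tau^2}\Bigr)_+^{1/2}\dd\tau+O(1);
\]
see \cite[Section 4.2]{Wei}.
\item[(W3)] Consider uniformly separated real sequences with at most $\vartheta R/\pi+C$ points in each interval of length $R$. They satisfy Ingham's lower bound on $I_{T_1}$, with a uniform constant, for each $T_1>\vartheta$ \cite[Lemma 3.3]{Wei}. Finite sequences are included, by adding distant points.
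\item[(W4)] $|\gamma_{\nu,k}|\asymp\omega_{\nu,k}^p$ when $\omega_{\nu,k}\geq2\nu$. The lower bound is \cite[Lemma 4.6]{Wei}. For the upper bound, the proof of \cite[Lemma 4.4]{Wei} shows, for large $\omega$, that the normalized radial eigenfunction $f$ satisfies $\omega^{-2p}|\gamma|^2\leq C(|f(r)|^2+\omega^{-2}|f'(r)|^2)$ for $\frac34\leq r\leq\frac78$. We integrate this in $r$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
\emph{\textbf{Sufficiency.}} Let $\frac n2-\kappa\notin\Z$. Suppose that $Q[u_j]=1$ and $\N u_j\to0$ in $L^2(\Gamma_1)$. These solutions have finite energy by \cite[Lemma A.5]{Wei}. By Theorem~\ref{thm:main}, every spectral coefficient of $u_j$ tends to $0$. Write $u_j=u_j^\flat+u_j^\sharp$, where $u_j^\flat$ is obtained by multiplying the coefficients by $\zeta(\omega_{\nu,k}/2\nu)$, and by $0$ if $\nu<1$.

The frequencies of $u_j^\flat$ satisfy $\omega\leq4\nu$. By (W2), they satisfy the hypothesis of (W3) with $\vartheta=(1-\frac3{64})^{1/2}$. Fix $T_1\in(\vartheta,1)$. In each channel, $\N u_j^\flat$ is the convolution in time of $\N u_j$ with a kernel of bounded $L^1$ norm. This kernel has mass $O(\nu^{-1})$ outside $\{|t|<1-T_1\}$. By (W1) and (W3), the channels with $\nu\geq\nu_0$ contribute at most
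\[
 C\|\N u_j\|^2_{L^2(\Gamma_1)}+C\nu_0^{-2}
\]
to $Q[u_j^\flat]$. The other channels contribute finitely many modes. Hence $Q[u_j^\flat]\to0$, and by (W1), $\N u_j^\sharp\to0$ in $L^2(\Gamma_1)$.

The frequencies of $u_j^\sharp$ satisfy $\omega\geq2\nu$. By (W4), $(u_j^\sharp)$ is unobserved at order $p$. Put $\tilde u_j=A^{(p-1)/2}u_j^\sharp$, and let $\nabla_\Sph$ be the angular gradient. For real $\phi\in C_c^\infty(I_1)$, Proposition~\ref{prop:interior}(ii) and Lemma~\ref{lem:normal} give
\[
 \int\phi^2\|A^{1/2}\tilde u_j\|^2\dd t=\int\phi^2\|\nabla_\Sph\tilde u_j\|^2\dd t+o(1)\leq\frac14\int\phi^2\|A^{1/2}\tilde u_j\|^2\dd t+o(1),
\]
because $\ell(\ell+n-2)\leq\nu^2\leq\omega^2/4$. So the left side tends to $0$. Pairing the equation with $\phi^2\tilde u_j$ shows that $\phi\,\partial_t\tilde u_j\to0$ as well. Thus $\|u_j^\sharp\|_p\to0$, and $Q[u_j^\sharp]\to0$ by (W4). This contradicts $Q[u_j]=1$.

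\step{Necessity.} Let $\frac n2-\kappa\in\Z$. Fix one channel with $\nu=\frac n2$, and put $\varrho=\frac12(\nu+\mu+1)$. Then $e^{2\pi i\varrho}=\pm i$.

On each half of $(0,1)$, the radial operator is a bounded perturbation of a Bessel operator. Let $\omega\to\infty$. Up to normalization, the two principal solutions are then, near $r=\frac12$,
\[
 \cos\bigl(\omega r-\tfrac\pi2\nu-\tfrac\pi4\bigr)+o(1)\qquad\text{and}\qquad\cos\bigl(\omega(1-r)-\tfrac\pi2\mu-\tfrac\pi4\bigr)+o(1),
\]
and the same holds after applying $\omega^{-1}\partial_r$; see \cite[Section 2]{KST}. Their Wronskian is $\omega\sin(\omega-\pi\varrho)+o(\omega)$. So there is an eigenfrequency within $o(1)$ of each large point of $\pi(\Z+\varrho)$.

Take $\beta$ and $B$ from Lemma~\ref{lem:hilbert}. For large $\lambda$, Poisson's formula gives
\[
 g_\lambda(t):=\pi\lambda^{-1/2}\!\!\sum_{|\omega|\in\pi(\Z+\varrho)}\!\!\beta(\omega/\lambda)e^{i\omega(t-1)}
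 =\lambda^{1/2}\sum_{l\in\Z}\int e^{2\pi il\varrho\sgn\xi}e^{i\lambda\xi(t-1-2l)}\beta(\xi)\dd\xi .
\]
The terms $l=0$ and $l=-1$ are $\lambda^{1/2}B(\lambda(t-1))$ and $\pm\lambda^{1/2}(\mathsf HB)(\lambda(t+1))$. The other terms add up to $o(1)$ on $I_1$. Hence $\limsup\|g_\lambda\|_{L^2(I_1)}\leq\eps$. The sum of the squared moduli of the coefficients of $g_\lambda$ tends to $\pi$.

Replace each $\omega$ in the exponentials by the nearby signed eigenfrequency. This changes $g_\lambda$ by $o(1)$ in $L^2(I_1)$. Indeed, we may expand the additional exponential factor in its Taylor series, and the original exponentials of each sign are orthogonal on $I_1$. The new sum, multiplied by $Y$, is the trace of a finite spectral sum $u$ with $Q[u]\to\pi$. Since $\eps$ is arbitrary, the estimate fails.
\end{proof}

\end{document}
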